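\documentclass[reprint,aps,prb]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\la}{\lambda}
\newcommand{\SWAP}{\mathrm{SWAP}}
\newcommand{\heavy}{\mathrm{heavy}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\site}[1]{\mathsf{#1}}
\newcommand{\sL}{\mathsf{l}}
\newcommand{\sR}{\mathsf{r}}
\newcommand{\sD}{\mathsf{d}}
\newcommand{\sH}{\mathsf{h}}
\newcommand{\sV}{\mathsf{v}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\begin{document}

\title{Folded line-graph qubit routing:\\fewer SWAP gates on fewer qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sparse hardware connectivity forces a quantum compiler to insert SWAP gates. For circuits on a line graph $L(G)$ and hardware with the heavy graph $\heavy(G)$, the line-graph routing of Kattem\"olle and Hariharan needs at most two SWAP gates per two-qubit gate, and reserves part of the hardware as mediating qubits. Here, we introduce folded routing, which lowers both costs on all three lattices to which line-graph routing was originally applied. Every kagome circuit runs on heavy-hex hardware with at most $26/15$ SWAP gates per two-qubit gate. No mediating qubits are needed away from the boundary, which asymptotically saves $40\%$ of the qubits. For checkerboard circuits on heavy-square hardware the constant is $5/3$, again without mediating qubits, and for shuriken circuits on heavy-square-octagon hardware it is $11/6$. Folded routing is deterministic and runs in linear time. We also prove that no such improvement can hold for all graphs $G$. There are trees of maximum degree three on which every router needs $2-o(1)$ SWAP gates per two-qubit gate, even if it chooses the initial layout and merges SWAP gates into other gates for free. The best constant valid for all line graphs is therefore exactly two.
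\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
Many quantum processors support two-qubit gates only along the edges of a sparse coupling graph. A circuit written for another graph, its virtual graph, must then be routed: its qubits are placed on the hardware and moved by SWAP gates so that each gate acts on neighbors~\cite{maslov,childs}. Because minimizing the overhead is NP-hard, compilers commonly rely on heuristics~\cite{sabre}. Structured pairs of graphs offer a way to obtain guarantees instead.

Kattem\"olle and Hariharan identified one such family of pairs~\cite{KH}. Given a graph $G$, the line graph $L(G)$ has the edges of $G$ as its nodes, two of them being adjacent when they share an endpoint. The heavy graph $\heavy(G)$ arises by subdividing each edge of $G$ once. Their main theorem states that a circuit with coupling graph $L(G)$ and $\la$ two-qubit gates runs on $\heavy(G)$ with at most $2\la$ SWAP gates. The construction, line-graph routing, stores the data on the subdividing (heavy) nodes and uses the original (light) nodes as mediators. It maps kagome circuits to heavy-hex hardware~\cite{chamberland}, checkerboard circuits to heavy-square hardware, and shuriken circuits to heavy-square-octagon hardware. They observed that it is suboptimal for complete virtual graphs, and left open whether, and in what sense, it is optimal otherwise.

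Recent simulations on heavy-hex hardware continue to place the data on the heavy nodes~\cite{farrell,bksf}. For circuits that are periodic in space and time, Kattem\"olle and Burkard optimize the routing of a single tile with a satisfiability solver~\cite{KB}. This gives very low overheads for a given periodic circuit, but no bound for all circuits on a lattice. For unrestricted virtual graphs, the worst-case depth overhead is known up to a constant factor~\cite{yuan}, and there are instance-dependent lower bounds on the SWAP count~\cite{steinberg,stargalla}. To our knowledge, $2\la$ has remained the best guarantee for arbitrary circuits on each of the three lattices, and no matching lower bound was known for general $G$.

In this paper, we improve that guarantee on all three lattices and use fewer qubits at the same time (Table~\ref{tab:summary}). Our method, folded routing, places some pairs of rows of the virtual lattice on a single row of the hardware, filling the nodes that would otherwise be mediators. We then prove that the constant two cannot be lowered for general $G$. Measured by the worst-case SWAP count, line-graph routing is thus optimal as a method for all line graphs, and suboptimal on each of the three lattices.

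\begin{table}[b]
\caption{\label{tab:summary} Line-graph routing~\cite{KH} and folded routing (Theorem~\ref{thm:folded}). The SWAP counts are guarantees per two-qubit gate, valid for every circuit. The qubit counts are hardware qubits per virtual qubit for large patches.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & \multicolumn{2}{c}{SWAP gates} & \multicolumn{2}{c}{Qubits}\\
$L(G)$ & Ref.~\cite{KH} & folded & Ref.~\cite{KH} & folded\\ \hline
Kagome       & 2 & $26/15$ & $5/3$ & $1$\\
Checkerboard & 2 & $5/3$   & $3/2$ & $1$\\
Shuriken     & 2 & $11/6$  & $5/3$ & $10/9$
\end{tabular}
\end{ruledtabular}
\end{table}

Several of our tools are classical. Moving a qubit to its partner and back is the standard nearest-neighbor construction~\cite{saeedi}. Folding and compressing grids is familiar from graph embedding~\cite{aleliunas}, and averaging over embeddings so that every edge is short in expectation is the principle of probabilistic metric embedding~\cite{bartal}. Counting gates one cut at a time appears, for example, in Ref.~\cite{kutin}. Our contributions are the layouts, a potential function that gives the sharp cost per cut, and the hard instances.

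We begin with the kagome lattice, where the construction can be checked from a single table (Sec.~\ref{sec:kagome}). Section~\ref{sec:general} gives the theorem and algorithm for all three lattices. The lower bound is proved in Sec.~\ref{sec:optimality}, and Sec.~\ref{sec:discussion} discusses limitations and open problems.

\section{Kagome to heavy-hex}\label{sec:kagome}
The kagome lattice is the line graph of the hexagonal lattice. We label the nodes of the hexagonal lattice by $A(x,y)$ and $B(x,y)$, with $x,y\in\mathbb Z$. The left, right and downward edges at $A(x,y)$ are
\begin{align}
\sL(x,y)&=\{A(x,y),B(x-1,y)\},\nonumber\\
\sR(x,y)&=\{A(x,y),B(x,y)\},\\
\sD(x,y)&=\{A(x,y),B(x,y-1)\}.\nonumber
\end{align}
They form the cell $(x,y)$. Each of these labels denotes both a site of the kagome lattice and a heavy node of the heavy-hex lattice. Every kagome edge lies in exactly one of the triangles
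\begin{align}
\text{at }A(x,y):&\quad \sL(x,y),\ \sR(x,y),\ \sD(x,y),\nonumber\\
\text{at }B(x,y):&\quad \sL(x+1,y),\ \sR(x,y),\ \sD(x,y+1).\label{eq:triangles}
\end{align}
Row $y$ of the heavy-hex lattice is the path
\begin{equation}\label{eq:row}
\ldots,\sL(x,y),A(x,y),\sR(x,y),B(x,y),\sL(x+1,y),\ldots,
\end{equation}
and consecutive rows are joined by the bridges $B(x,y)$--$\sD(x,y+1)$--$A(x,y+1)$.

\subsection{Folded routing}\label{sec:folded}
A \emph{layout} is an injective map $\varphi$ from the virtual qubits to the hardware nodes. Suppose $p_0,\ldots,p_D$ is a hardware path from $\varphi(i)$ to $\varphi(j)$. A gate $U_{ij}$ is then implemented by
\begin{equation}\label{eq:return}
\begin{gathered}
U_{ij}\mapsto M^\dagger\, U_{p_{D-1}p_D}\,M,\\
M=\SWAP_{p_{D-2}p_{D-1}}\cdots\SWAP_{p_0p_1}.
\end{gathered}
\end{equation}
This takes $2(D-1)$ SWAP gates. It acts as the identity on the inner nodes of the path, so these may hold other data. Line-graph routing is the case in which $\varphi$ is the identity and $D=2$ for every gate.

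\begin{table*}
\caption{\label{tab:kagome} The folded layout of the kagome lattice. Increasing $y$ by five increases the second coordinate of each image, and $\kappa(y)$, by three. The last six columns give the hardware distances between the images of the sites in the triangles of Eq.~\eqref{eq:triangles}. They can be read off from Eq.~\eqref{eq:row} and the bridges.}
\begin{ruledtabular}
\begin{tabular}{ccccccccccc}
 & & \multicolumn{3}{c}{Image of} & \multicolumn{3}{c}{Triangle at $A(x,y)$} & \multicolumn{3}{c}{Triangle at $B(x,y)$}\\
$y$ & $\kappa(y)$ & $\sD(x,y)$ & $\sL(x,y)$ & $\sR(x,y)$ & $\sL\sR$ & $\sL\sD$ & $\sR\sD$ & $\sL\sR$ & $\sL\sD$ & $\sR\sD$\\ \hline
0 & 0 & $A(x,0)$   & $\sL(x,0)$ & $\sR(x,0)$ & 2&1&1 & 2&1&1\\
1 & 1 & $B(x,0)$   & $\sL(x,1)$ & $\sD(x,1)$ & 2&3&1 & 4&2&2\\
2 & 1 & $\sR(x,1)$ & $A(x,1)$   & $B(x,1)$   & 2&1&1 & 2&3&1\\
3 & 2 & $\sD(x,2)$ & $B(x-1,2)$ & $A(x,2)$   & 2&3&1 & 2&1&1\\
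4 & 2 & $\sR(x,2)$ & $\sL(x,2)$ & $\sD(x,3)$ & 4&2&2 & 2&3&1\\ \hline
Sum & & & & & 12&10&6 & 12&10&6
\end{tabular}
\end{ruledtabular}
\end{table*}

We use the layout $\varphi$ of Table~\ref{tab:kagome} instead. It compresses five virtual rows into three hardware rows, sending row $y$ to row $\kappa(y)$ and its adjacent bridges. Row 0 stays in place, rows 1 and 2 are folded onto hardware row 1, and rows 3 and 4 are folded onto hardware row 2. The sites that do not fit are pushed onto bridges and onto the light nodes of the unfolded rows. Each of the five node types $A,B,\sL,\sR,\sD$ occurs exactly once in each hardware row modulo three. Hence $\varphi$ is a \emph{bijection} from the kagome sites to the heavy-hex nodes.

The 30 distances in Table~\ref{tab:kagome} sum to 56, against 60 for the identity layout. This alone is not enough, because a circuit may concentrate its gates on the long edges. We therefore use shifted and rotated copies of $\varphi$.

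For $u\in\{0,\ldots,4\}$, let $\varphi_u$ translate a site upward by $u$ rows, apply $\varphi$, and translate the result downward by $\kappa(u)$ rows. To describe the rotation, fix an integer $n\geq0$. Give $A(x,y)$ the third coordinate $z=n-x-y$, and give $B(x,y)$ the third coordinate $z=n-1-x-y$. Starting from an $A$ node, the edges $\sL$, $\sD$ and $\sR$ lower $x$, $y$ and $z$ by one, respectively. The cyclic permutation $\rho$ of the three coordinates is thus a lattice symmetry. It preserves the node types $A$ and $B$ and permutes the three edge types cyclically.

Consider the 15 layouts $\varphi_u\circ\rho^v$, with $v\in\{0,1,2\}$, and any kagome edge $(i,j)$. As $v$ varies, the rotated edge runs through the three columns of Table~\ref{tab:kagome} that belong to its type of triangle. As $u$ varies, it runs through the five rows. Therefore,
\begin{equation}\label{eq:28}
\sum_{u,v}\dist\bigl(\varphi_u(\rho^v i),\varphi_u(\rho^v j)\bigr)=12+10+6=28.
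\end{equation}
Averaged over these layouts, \emph{every} gate costs $2(28/15-1)=26/15$ SWAP gates. For any kagome circuit, one of the 15 layouts consequently needs at most $26\la/15$ SWAP gates.

\subsection{Application: quantum simulation}\label{sec:simulation}
The cost drops further for a common class of simulation circuits. Consider a first-order Trotter circuit~\cite{lloyd} for a nearest-neighbor Hamiltonian on the kagome lattice, such as the Heisenberg model. Let each step apply the three gates of every $A$ triangle, followed by the three gates of every $B$ triangle.

In each triangle of Table~\ref{tab:kagome}, the largest distance $D$ is the sum of the other two, so the three qubits lie on one path of length $D$. With $D-2$ SWAP gates, we bring the outer qubits next to the middle one. Two of the three gates now act on neighbors, and the third costs two SWAP gates. Returning the outer qubits takes another $D-2$. The total is $2D-2$, which is the sum of the three distances minus two. For any fixed triangle, its average over the five shifts is $28/5-2=18/5$.

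The best shift thus uses at most $18/5$ SWAP gates per triangle and step, or $6/5$ per gate, and no rotation is needed. In the bulk of the same circuit, line-graph routing uses at least four SWAP gates per triangle after cancellations, since at least two different qubits must visit the mediator and return.

\section{General case}\label{sec:general}
We now state the averaging argument for arbitrary graphs and apply it to finite patches of the three lattices. Circuits consist of one- and two-qubit gates, and $\la$ counts the latter. The graph $\heavy(G)$ retains all nodes of $G$, including those of degree one.

\begin{lemma}[Averaging]\label{lem:average}
Let $\psi_1,\ldots,\psi_K$ be layouts of a virtual graph on a hardware graph, such that
\begin{equation}
\frac1K\sum_{k=1}^K\dist\bigl(\psi_k(i),\psi_k(j)\bigr)\leq\delta
\end{equation}
for every virtual edge $(i,j)$. Then every circuit on the virtual graph runs on the hardware with at most $2(\delta-1)\la$ SWAP gates.
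\end{lemma}
\begin{proof}
Route the circuit with layout $\psi_k$ and Eq.~\eqref{eq:return}, using shortest paths. The SWAP count is the sum of $2[\dist(\psi_k(i),\psi_k(j))-1]$ over the gates $U_{ij}$. Its mean over $k$ is at most $2(\delta-1)\la$, and so is its minimum.
\end{proof}

We use the following \emph{standard patches} $G_n$, with $n\geq2$. In the hexagonal lattice, $G_n$ is the triangle formed by the cells $(x,y)$ with $x,y\geq0$ and $x+y\leq n$. In the square lattice, it is the grid with $n\times n$ nodes. In the square-octagon lattice, it is an $n\times n$ array of squares with the links between them.

\begin{theorem}[Folded routing]\label{thm:folded}
Let $C$ be a circuit with $\la$ two-qubit gates whose coupling graph is a subgraph of $L(G_n)$.
\begin{enumerate}
\item[(i)] Kagome: $C$ runs on $\heavy(G_n)$ with at most $26\la/15$ SWAP gates.
\item[(ii)] Checkerboard: $C$ runs on $\heavy(G_n)$ with at most $5\la/3$ SWAP gates.
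\item[(iii)] Shuriken: $C$ runs on $\heavy(G_{n+1})$ with at most $11\la/6$ SWAP gates.
\end{enumerate}
In each case, all qubits end at their initial positions.
\end{theorem}
\begin{proof}
For (i), by Eq.~\eqref{eq:28} and Lemma~\ref{lem:average}, it suffices to fit the layouts and their paths into $\heavy(G_n)$ without increasing any distance. The patch consists of the edges at the $A$ nodes with $x,y,z\geq0$, so it is invariant under $\rho$. We therefore only need to consider the layouts $\varphi_u$. Every $B$ node of $G_n$ has degree one or three, so $L(G_n)$ is a union of complete triangles.

Let $Y(x,k)$ be the subgraph on the seven hardware nodes within distance two of $A(x,k)$. By Table~\ref{tab:kagome}, $\varphi_u$ maps the cell $(x,y)$ into $Y(x,k)$, where
\begin{equation}
k=\kappa(y+u)-\kappa(u).
\end{equation}
The one exception is that, for $y+u\equiv4\pmod5$, the site $\sR(x,y)$ goes to the adjacent node $\sD(x,k+1)$. The paths for a triangle use only the subgraphs $Y$ and the exceptional nodes of the cells that the triangle meets.

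The increments of $\kappa$ are zero or one, so $0\leq k\leq y$. Hence $Y(x,k)$ lies in $\heavy(G_n)$. An exceptional node lies in $\heavy(G_n)$ if $x+k+1\leq n$. For $y\geq1$, this holds because $\kappa(3)=\kappa(4)$ gives $k\leq y-1$. For $y=0$, it holds unless $x=n$.

Only the site $\sR(n,0)$ in the layout $\varphi_4$ remains. We put it on $B(n,0)$ instead of $\sD(n,1)$. That node is free, since its preimage $\sL(n+1,-1)$ is outside the patch. The site belongs to one triangle only, and the change shortens both of its paths. This proves (i).

Appendix~\ref{sec:layouts} gives families of layouts with $\delta=11/6$ for the checkerboard lattice and $\delta=23/12$ for the shuriken lattice. Lemma~\ref{lem:average} then yields (ii) and (iii).
\end{proof}

Every finite piece of one of these lattices lies in a standard patch, after a translation. The bounds therefore hold for all circuits on these lattices, provided the device is large enough. In cases (i) and (ii), a circuit on $L(G_n)$ runs on the very graph $\heavy(G_n)$ prescribed by line-graph routing.

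\begin{algorithm}[Folded routing]\label{alg:folded}
Take as input a circuit whose qubits are labeled by lattice coordinates. For each of the 15 (kagome), 24 (checkerboard) or 48 (shuriken) layouts, add up the path lengths of all two-qubit gates. Select a layout with the smallest total, and replace each two-qubit gate according to Eq.~\eqref{eq:return}.
\end{algorithm}

Each gate requires a constant number of table lookups, so the running time is linear in the size of the circuit. All paths have length at most five, and each meets a bounded number of the others. The depth therefore grows by a factor that is independent of the patch size.

The periodic kagome and checkerboard layouts are bijections. Every hardware node used by the routed circuit is thus the image of a site within bounded distance of the patch, and a standard patch with $N$ sites occupies $N+O(\sqrt N)$ hardware qubits. Line-graph routing occupies asymptotically $5N/3$ and $3N/2$, respectively. The shuriken layouts put 18 sites on every 20 nodes, which lowers the count from $5N/3$ to $10N/9$ asymptotically.

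The cancellation of consecutive SWAP gates in Ref.~\cite{KH} cannot give these bounds, whichever qubit of each gate is moved. To see this, take a face in the interior of $G_n$. Its edges form an even cycle in $L(G_n)$. Apply gates alternately along the two perfect matchings of that cycle. Successive gates on any qubit then use different mediators, and no SWAP gates cancel. For long circuits of this kind, line-graph routing uses $(2-o(1))\la$ SWAP gates.

\section{Optimality}\label{sec:optimality}
We next show that the constant two cannot be improved without assumptions on $G$. A \emph{routing} of a circuit consists of an arbitrary initial layout and a sequence of operations on hardware edges. Each operation is either a SWAP gate or the execution of a gate of the circuit. Gates that share a qubit must be executed in their original order, and the order is otherwise free. An executed gate may be \emph{merged} with an exchange of its two qubits, which is not counted as a SWAP gate. The final layout is arbitrary, and the router knows the whole circuit in advance.

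The difficulty is that a SWAP gate moves two qubits. Counting the distance that qubits must travel therefore loses a factor of two. Lemma~\ref{lem:cut} recovers this factor for one-dimensional brickwork circuits.

Let $q_0,\ldots,q_p$ be a chain of distinct qubits, and call the pair $(q_{x-1},q_x)$ bond $x$. A \emph{block} of even depth $T$ on this chain has layers $t=1,\ldots,T$, where layer $t$ contains a gate on every bond $x\equiv t\pmod2$. If a routed circuit contains a block, the \emph{window} of that block is the part of the routing from its first executed gate to its last. An operation \emph{crosses} a set $X$ of hardware nodes if exactly one of its two nodes is in $X$.

\begin{lemma}[Cost of a cut]\label{lem:cut}
Let $a<b$. Suppose that $q_a$ is inside $X$ and $q_b$ is outside $X$ throughout the window of a block of depth $T$. If $s_X$ SWAP gates and $g_X$ executed gates cross $X$ in this window, then
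\begin{equation}
s_X+2g_X\geq T-1.
\end{equation}
\end{lemma}
\begin{proof}
Consider the bonds $x=a+1,\ldots,b$. Initially, let $w(x)=1$ for odd $x$ and $w(x)=2$ for even $x$. Increase $w(x)$ by two whenever a gate of the block is executed on bond $x$. Gates on neighboring bonds $x$ and $x'$ share a qubit and are thus executed alternately. Just before a gate of the block is executed on bond $x$, we therefore have
\begin{equation}\label{eq:height}
w(x')=w(x)+1.
\end{equation}
Let $\sigma_i=1$ if $q_i$ is currently in $X$, and $\sigma_i=-1$ otherwise. Define $S(x)=\sum_{i=a}^{x-1}\sigma_i$ and the potential
\begin{equation}\label{eq:potential}
\Phi=\max_x\,[w(x)+S(x)]+\min_x\,[w(x)-S(x)].
\end{equation}
Since $\max S+\min(-S)=0$, we have $2\min w\leq\Phi\leq2\max w$. Thus $\Phi\leq4$ at the start of the window and $\Phi\geq2T+2$ at its end. We bound the increase caused by each operation.

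\emph{(i) SWAP gates.} A SWAP gate that does not cross $X$ changes nothing. One that crosses $X$ changes at most one sign from $1$ to $-1$ and at most one from $-1$ to $1$. The change of $S$ then either lies in $\{0,2\}$ on all bonds, or lies in $\{0,-2\}$ on all bonds. One term of Eq.~\eqref{eq:potential} increases by at most two, and the other does not increase. So $\Phi$ increases by at most two.

\emph{(ii) Gates of the block on a bond $a<x\leq b$ that do not cross $X$.} Here $\sigma_{x-1}=\sigma_x$, so a merged exchange has no effect on $S$. If both signs are $1$, then $x\neq b$, and we set $x'=x+1$. If both are $-1$, then $x-1\neq a$, and we set $x'=x-1$. In either case, $x'$ is one of our bonds and $S(x')=S(x)+1$. By Eq.~\eqref{eq:height}, the old value of $w-S$ at $x$ equals its value at $x'$, so the minimum does not increase. The new value of $w+S$ at $x$ equals its value at $x'$, so the maximum does not increase either.

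\emph{(iii) Gates of the block on a bond $a<x\leq b$ that cross $X$.} The value $w(x)$ increases by two. A merged exchange alters $S$ only at $x$, by $\pm2$. Hence the pair $(w+S,w-S)$ changes only at $x$, by $(2,2)$, $(4,0)$ or $(0,4)$. So $\Phi$ increases by at most four.

\emph{(iv) All other gates.} These leave $w$ unchanged. A merged exchange acts as in case (i).

It follows that $2s_X+4g_X\geq2T-2$.
\end{proof}

We now add up many cuts. Let $\mu(q)$ be the number of times that qubit $q$ moves during the entire routing, including merged exchanges. Let $D(q,q')$ be the hardware distance between two qubits in the initial layout. Take $X$ to be the ball of integer radius $\theta$ around the initial position of $q_a$. Lemma~\ref{lem:cut} applies whenever $\mu(q_a)\leq\theta<D(q_a,q_b)-\mu(q_b)$, and an operation crosses at most one of these balls. If the window contains $s'$ SWAP gates and $\la'$ two-qubit gates of the circuit, then
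\begin{equation}\label{eq:window}
s'+2\la'\geq(T-1)\,[D(q_a,q_b)-\mu(q_a)-\mu(q_b)].
\end{equation}
It remains to find a graph on which every layout stretches most chains by a factor of almost two.

\begin{theorem}[Optimality of the constant two]\label{thm:lower}
For every $\varepsilon>0$, there is a tree $G$ in the hexagonal lattice with the following property. There are arbitrarily long circuits with coupling graph $L(G)$ for which every routing on $\heavy(G)$ uses at least $(2-\varepsilon)\la$ SWAP gates, where $\la$ is the number of two-qubit gates.
\end{theorem}
\begin{proof}
Fix an odd integer $k\geq3$, and set $m=k^5$, $h=(km+1)/2$ and $T=2k$.

\emph{The tree.} In the hexagonal lattice, row $y$ is the path $\ldots,A(x,y),B(x,y),A(x+1,y),\ldots$, and column $x$ is the path $\ldots,A(x,y),B(x,y),A(x,y+1),\ldots$. The tree $G$ consists of the following paths, where $0\leq j<k$ and $0\leq x<k^3$.
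\begin{itemize}
\item The \emph{spine} follows row 0 from $B(0,0)$ to $B((k-1)k^2,0)$. It has fewer than $2k^3$ edges.
\item \emph{Leg} $j$ follows column $jk^2$ from $B(jk^2,0)$ to $A(jk^2,h)$. It has $km$ edges.
\item \emph{Bar} $j$ follows row $h$ from $A(jk^2,h)$ to $B(jk^2+k^2-1,h)$. It has $2k^2-1$ edges.
\item \emph{Twig} $x$ consists of the $m$ edges of column $x$ directly above $B(x,h)$.
\end{itemize}
Each bar carries $k^2$ twigs. The tree has at most $2k^3m$ edges, of which $k^3m$ lie on twigs. Its diameter, and hence that of $L(G)$, is at most $R=(2k+3)m$.

\emph{The circuit.} There are $J=k^5(k-1)/2$ unordered pairs of twigs on different bars. For each pair, the edges of the path in $G$ between the two tips form a chain of qubits in $L(G)$. The circuit $C$ contains one block of depth $T$ on each of these chains, in any order. Each block has at most $kR$ gates.

We force the windows to be disjoint by inserting cascades. The \emph{cascade} along a walk in $L(G)$ has one gate for each step of the walk. Consecutive gates of a cascade share a qubit, so their order is fixed. Between two successive blocks, insert the cascade along a walk that traverses the first chain, takes a shortest path to the second chain's first qubit, and traverses the second chain. It has at most $3R$ gates. Every gate of the first block must precede a gate of the first traversal, and every gate of the second block must follow a gate of the second traversal. The windows are therefore disjoint.

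Finally, begin and end $C$ with the cascade along one closed walk that uses each edge of $L(G)$ twice. This makes the coupling graph of $C$ equal to $L(G)$. Since $L(G)$ has maximum degree four, it adds at most $16k^3m\leq JR$ gates. In total,
\begin{equation}\label{eq:size}
\la\leq(k+4)JR.
\end{equation}

\emph{The bound.} Consider a routing of $C$ with $s$ SWAP gates. We may assume $s\leq2\la$. Choose a block uniformly at random, and then a uniformly random qubit from each of its two twigs. Call these qubits $q$ and $q'$, in random order. Each is uniform on the $k^3m$ twig qubits. Given $q$, the qubit $q'$ is uniform on the $(k-1)k^2m$ twig qubits of the other bars. Summing Eq.~\eqref{eq:window} over the disjoint windows gives
\begin{equation}\label{eq:total}
s+2\la\geq(T-1)\,J\;\mathbb E\bigl[D(q,q')-\mu(q)-\mu(q')\bigr].
\end{equation}
Every operation moves at most two qubits, so $\mu$ sums to at most $2(s+\la)\leq6\la$. By Eq.~\eqref{eq:size},
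\begin{equation}\label{eq:moves}
\mathbb E\,\mu(q)=\mathbb E\,\mu(q')\leq\frac{6\la}{k^3m}=O(k^5)=O(m).
\end{equation}

To bound $D(q,q')$, call the part of $\heavy(G)$ formed by one bar and its twigs a \emph{head}. Each head has at most $3k^2m$ nodes, and at most $3k^2m$ nodes are in no head. Whatever the initial layout, $q$ thus starts outside all heads with probability at most $3/k$, and so does $q'$. They start in the same head with probability at most $3/(k-1)$. In all other cases, they are separated by two subdivided legs, so that $D(q,q')\geq4km$. Together with Eq.~\eqref{eq:moves}, this shows that the expectation in Eq.~\eqref{eq:total} is at least $4km-O(m)=2R\,[1-O(1/k)]$. Dividing Eq.~\eqref{eq:total} by $\la$ and using Eq.~\eqref{eq:size}, we find
\begin{equation}
\frac{s}{\la}+2\geq\frac{2(2k-1)}{k+4}\,[1-O(1/k)]=4-O(1/k).
\end{equation}
For large $k$, this gives $s\geq(2-\varepsilon)\la$.

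For longer circuits on the same tree, concatenate copies of $C$. Because of the opening and closing cascades, the first gate of a copy is executed before all its other gates, and the last gate after them. The last gate also shares a qubit with the first gate of the next copy. Any routing of the concatenation therefore contains disjoint routings of the copies, and the bound applies to each.
\end{proof}

Combined with the upper bound of Ref.~\cite{KH}, Theorem~\ref{thm:lower} shows that two is the smallest constant $c$ for which $c\la$ SWAP gates suffice on all pairs $(L(G),\heavy(G))$. This remains true if an additive term depending on $G$ is allowed. Since the tree lies in the hexagonal lattice, it also shows that Theorem~\ref{thm:folded}(i) needs some condition on the shape of the hardware patch.

\section{Discussion and outlook}\label{sec:discussion}
We have lowered the guaranteed SWAP overhead for arbitrary kagome, checkerboard and shuriken circuits, while removing most or all of the mediating qubits. We have also shown that the original constant is the best possible for general line graphs. The two results have a common explanation. In a full lattice patch, the free nodes allow the whole virtual graph to contract. In the trees of Theorem~\ref{thm:lower}, most qubits must reside in heads that are far apart, and no contraction is possible.

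We do not claim that $26/15$, $5/3$ and $11/6$ are optimal for their lattices. Folded routing restores its layout after every gate, and routers that keep qubits displaced may do better. Lemma~\ref{lem:cut} holds on any hardware graph and could serve to bound such gains. Theorem~\ref{thm:lower} treats gates as black boxes, and does not cover commutation rules, resynthesis or teleportation.

Our guarantees concern worst-case SWAP counts and qubit counts, and we have run no benchmarks. On a particular circuit, the cancellations of Ref.~\cite{KH} or the solver of Ref.~\cite{KB} may give fewer SWAP gates. Other cost measures can also favor mediators. Their paths are shorter than our longest ones, which can reduce depth, and a SWAP with a mediator known to be in the state $|0\rangle$ takes two CNOT gates instead of three. Since Algorithm~\ref{alg:folded} takes linear time, a compiler can cheaply try it alongside these methods. It is most attractive when the number of qubits limits the size of the lattice that can be simulated.

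\appendix

\section{Checkerboard and shuriken layouts}\label{sec:layouts}
Each of these lattices has two classes of edges that no symmetry relates. We therefore use two layouts, I and II, whose gains complement each other. All layouts below compress three virtual rows into two hardware rows: increasing $y$ by three raises the image by two rows. Row $y$ is placed on or next to hardware row $\kappa(y)$, where now $\kappa(0)=0$, $\kappa(1)=\kappa(2)=1$ and $\kappa(y+3)=\kappa(y)+2$. We call $y\bmod3$ the type of the row. Shifted layouts are formed as in Sec.~\ref{sec:folded}, with the image translated so that it lies in the hardware patch.

\subsection{Checkerboard to heavy-square}
Let $O(x,y)$ be the nodes of the square lattice. Let $\sH(x,y)$ and $\sV(x,y)$ be the edges from $O(x,y)$ to $O(x+1,y)$ and to $O(x,y+1)$. At each node, the four sites $W=\sH(x-1,y)$, $E=\sH(x,y)$, $S=\sV(x,y-1)$ and $N=\sV(x,y)$ are mutually adjacent. They span two straight edges and four corner edges of the checkerboard lattice.

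\begin{table*}
\caption{\label{tab:checkerboard} The two folded layouts of the checkerboard lattice, with the hardware distances between the images of the four sites at $O(x,y)$. The first line belongs to both layouts.}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
 & & \multicolumn{2}{c}{Image of} & \multicolumn{2}{c}{Straight edges} & \multicolumn{4}{c}{Corner edges}\\
Layout & $y$ & $\sH(x,y)$ & $\sV(x,y)$ & $WE$ & $SN$ & $WS$ & $WN$ & $ES$ & $EN$\\ \hline
I, II & 0 & $\sH(x,0)$ & $O(x,0)$   & 2&1 & 2&1&2&1\\
I     & 1 & $\sV(x,0)$ & $O(x,1)$   & 4&2 & 3&3&1&1\\
I     & 2 & $\sH(x,1)$ & $\sV(x,1)$ & 2&1 & 1&2&1&2\\
II    & 1 & $O(x,1)$   & $\sV(x,0)$ & 2&1 & 4&3&2&1\\
II    & 2 & $\sH(x,1)$ & $\sV(x,1)$ & 2&2 & 2&2&2&2
\end{tabular}
\end{ruledtabular}
\end{table*}

Both layouts in Table~\ref{tab:checkerboard} use each of $O,\sH,\sV$ once in each hardware row modulo two, and are thus bijections. The straight distances sum to 12 in layout I and to 10 in layout II. The corner distances sum to 20 and 24. The four rotations of $G_n$ act transitively on the two types of straight edges and on the four types of corner edges. Over the two layouts, three shifts and four rotations, every edge therefore has mean distance
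\begin{equation}
\delta=\frac{12+10}{2\cdot3\cdot2}=\frac{20+24}{2\cdot3\cdot4}=\frac{11}{6}.
\end{equation}

The images and paths stay within the columns of the patch. Vertically, they stay between the hardware rows $\kappa$ of the first and last virtual row, except that one more row is needed below if the first row has type 1. In that case, the first two rows have the same $\kappa$, which saves a row. At most $n$ hardware rows are used, so all 24 layouts fit in $\heavy(G_n)$.

\subsection{Shuriken to heavy-square-octagon}
Cell $(x,y)$ of the square-octagon lattice contains a square with nodes $N,E,S,W$. Its sides $\site{nw},\site{ne},\site{se},\site{sw}$ are named after their endpoints. The link $\sH(x,y)$ joins $E(x,y)$ to $W(x+1,y)$, and the link $\sV(x,y)$ joins $N(x,y)$ to $S(x,y+1)$. Write $\sH^-=\sH(x-1,y)$ and $\sV^-=\sV(x,y-1)$. Each cell contributes four square edges to the shuriken lattice,
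\begin{equation}\label{eq:squareedges}
(\site{nw},\site{ne}),\ (\site{ne},\site{se}),\ (\site{se},\site{sw}),\ (\site{sw},\site{nw}),
\end{equation}
and eight link edges,
\begin{equation}\label{eq:linkedges}
\begin{gathered}
(\sV,\site{nw}),\ (\sV,\site{ne}),\ (\sH,\site{ne}),\ (\sH,\site{se}),\\
(\sV^-,\site{se}),\ (\sV^-,\site{sw}),\ (\sH^-,\site{sw}),\ (\sH^-,\site{nw}).
\end{gathered}
\end{equation}

\begin{table*}
\caption{\label{tab:shuriken} The two folded layouts of the shuriken lattice. Images without arguments lie in the hardware cell $(x,\kappa(y))$, and primed images lie in $(x-1,\kappa(y))$. Distances are listed in the order of Eqs.~\eqref{eq:squareedges} and~\eqref{eq:linkedges}. The first line belongs to both layouts.}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
 & & \multicolumn{6}{c}{Image of the sites of cell $(x,y)$} & \multicolumn{2}{c}{Distances}\\
Layout & $y$ & $\site{nw}$ & $\site{ne}$ & $\site{se}$ & $\site{sw}$ & $\sH$ & $\sV$ & Square edges & Link edges\\ \hline
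I, II & 0 & $\site{nw}$ & $\site{ne}$ & $\site{se}$ & $\site{sw}$ & $\sH$ & $N$ & $2,2,2,2$ & $1,1,2,2,1,1,2,2$\\
I  & 1 & $\site{sw}$ & $\site{se}$ & $\sV(x,0)$ & $S$ & $E$ & $W$ & $2,2,1,1$ & $1,3,1,3,1,2,4,3$\\
I  & 2 & $N$ & $\sV$ & $\site{ne}$ & $\site{nw}$ & $\sH$ & $S(x,2)$ & $1,2,2,1$ & $2,1,4,2,3,1,2,3$\\
II & 1 & $\sH'$ & $\site{sw}$ & $\sV(x,0)$ & $S$ & $\site{se}$ & $W$ & $2,2,1,3$ & $1,1,2,2,1,2,5,2$\\
II & 2 & $N$ & $\sV$ & $\site{nw}$ & $E'$ & $\site{ne}$ & $S(x,2)$ & $1,2,3,4$ & $2,1,2,2,1,2,1,5$
\end{tabular}
\end{ruledtabular}
\end{table*}

Both layouts in Table~\ref{tab:shuriken} are injective, and leave only the nodes $E$ and $W$ of the even hardware rows empty. The square distances sum to 20 in layout I and to 26 in layout II. The link distances sum to 48 and 44. The eight rotations and reflections of $G_n$ act transitively on the four types of square edges and on the eight types of link edges. Over the two layouts, three shifts and eight symmetries, every edge therefore has mean distance
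\begin{equation}
\delta=\frac{20+26}{2\cdot3\cdot4}=\frac{48+44}{2\cdot3\cdot8}=\frac{23}{12}.
\end{equation}

The primed images require one extra column of cells. One extra row is needed below if the first virtual row has type 1, and one above if the last has type 2. In either case, the patch contains two rows with the same $\kappa$, which saves a row. At most $n+1$ rows and $n+1$ columns are used, so all 48 layouts and their paths fit in $\heavy(G_{n+1})$.

\end{document}
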